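\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem*{thm1}{Theorem \ref{thm:main1}}
\newtheorem*{thm2}{Theorem \ref{thm:main2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Betti diagrams from graphs without short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti diagrams of ideals with $2$-linear resolutions are exactly those of threshold graphs. We study how much of this rigidity remains when the resolution of an edge ideal is linear for only $p$ steps. Although the diagram can then have arbitrarily many rows, we show that it is hardly larger than a linear one: in each squarefree multidegree of size $j$, the Betti numbers add up to at most $j^{1+2/p+O(1/p^2)}$. This extends the Moore bound from graphs of large girth to the homology, in all dimensions, of flag complexes without short induced cycles. An exponent of the form $1+\Theta(1/p)$ is attained in every nonlinear row. We also show that enlarging the set of generators by a fraction $O(1/p^2)$ makes the whole resolution linear, and that this order is optimal. The key observation behind the first result is that the homology of a vertex link is controlled by the children of that vertex in a breadth-first search tree.
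\end{abstract}

\maketitle

\section{Introduction}

Boij-S\"oderberg theory describes the Betti diagrams of graded modules up to a rational multiple \cite{BS,ES}. Much less is known about the diagrams themselves, even for the ideals that come from graphs. The case of linear resolutions is an exception \cite{HSV}. By a theorem of Fr\"oberg \cite{Fr}, the Stanley-Reisner ring $\kk[G]$ of the clique complex of a graph $G$ has a $2$-linear resolution precisely when $G$ is chordal. Engstr\"om and Stamps proved that the Betti diagram of any $2$-linear ideal is that of a threshold graph \cite{EnS}. Among graphs on $n$ vertices, the largest of these diagrams has the entries
\begin{equation}\label{eq:linear}
\beta_{j-1,j}=(j-1)\binom{n}{j}.
\end{equation}

It is natural to ask what happens one step beyond this classification, when the resolution is only known to be linear for its first $p$ steps. Eisenbud, Green, Hulek, and Popescu showed that this happens exactly when $G$ has no hole, that is, no induced cycle other than a triangle, of length at most $p+2$ \cite{EGHP}. Such rings can be far from linear. Their regularity is unbounded for every $p$, as Constantinescu, Kahle, and Varbaro showed \cite{CKV}, building on work of Januszkiewicz and \'Swi\k{a}tkowski and of Osajda. Dao, Huneke, and Schweig proved that it grows at most logarithmically in $n$ \cite{DHS}.

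These results concern the shape of the diagram. To bound its entries one must bound the total Betti number of a clique complex on $j$ vertices. For arbitrary graphs this can be exponential in $j$ \cite{Ad}. For graphs without short holes, the best earlier bound we know of has the form $j^{O(\log j)}$. It follows from \cite{DHS}, and was proved for graphs with no hole of length four by Adiprasito, Nevo, and Tancer \cite{ANT}.

Our first main theorem replaces this superpolynomial bound by a nearly linear one. It says that \eqref{eq:linear} almost survives, even after all rows of the diagram are added together.

\begin{thm1}
Let $G$ be a graph on $n$ vertices such that $\kk[G]$ is $2$-linear for $p\geq 8$ steps, and let $\ell=\lfloor p/2\rfloor+1$. Then for every $j\geq 1$,
\[
\sum_i\beta_{i,j}(\kk[G])\;\leq\;(j-1)\binom{n}{j}\big\lfloor j^{1/\ell}\big\rfloor^{1+\frac{1}{\ell-4}}.
\]
\end{thm1}

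The last factor equals $1$ for $j<2^\ell$. So $p$ linear steps force the exact bound \eqref{eq:linear} in exponentially many degrees. For large $j$, the power of $j$ in the theorem is
\[
1+\frac1\ell+\frac{1}{\ell(\ell-4)}.
\]
If $G$ has no triangles, then it has girth greater than $2\ell$, and the classical Moore bound gives the power $1+1/\ell$. Thus cliques of arbitrary size, and the higher homology they can create, cost at most a term of second order. We show that the power $1+1/(p+1)$ occurs in every nonlinear row (Proposition \ref{prop:sharp}). We also bound the Betti numbers in each multidegree by $\alpha^{1+O(1/p)}$, where $\alpha$ is the independence number of $G$, regardless of the number of variables (Theorem \ref{thm:alpha}).

Engstr\"om and Stamps also raised the issue of detecting, from the Betti diagram, how far a graph is from being chordal \cite[Section 3]{EnS}. Our second main theorem determines, up to a constant factor, how much the position of the first nonlinear entry reveals. Here $\beta_{1,2}(\kk[G])$ is the number of nonedges of $G$.

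\begin{thm2}
Let $G$ be a graph such that $\kk[G]$ is $2$-linear for $p\geq 7$ steps. Let $t=\lfloor (p+1)/4\rfloor$ and $\tau=\binom{t+1}{2}$. Then $G$ can be made chordal by deleting at most $\beta_{1,2}(\kk[G])/(\tau-1)$ edges.
\end{thm2}

The number $\tau$ is about $p^2/32$, and it cannot be replaced by anything of larger order than $p^2$. The theorem is an analogue of a result of Fox, Keevash, and Sudakov on digraphs without short cycles \cite{FKS}. For chordality, the testing theorem of de Joannis de Verclos \cite{dV} gives an edit distance of $O(n^2/p^{c})$ for a small constant $c>0$. As consequences of Theorem \ref{thm:main2}, we approximate the linear strand of $\kk[G]$ by that of a threshold graph, and we sharpen a clique bound that Fl{\o}ystad and Holmsen recently derived from Boij-S\"oderberg theory \cite{FH}. Their bound needs $\kk[G]$ to have regularity at most two and has an error of order $1/p$. Ours needs no such hypothesis and has the optimal error of order $1/p^2$.

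We do not obtain a classification of these diagrams, and the two theorems say nothing about the smallest values of $p$.

The rest of the paper has four parts. Section 2 collects background on Betti numbers and clique complexes. Section 3 bounds the homology of a clique complex by means of a breadth-first search. In Section 4, we prove the first main theorem and discuss its sharpness. The second main theorem and its consequences are in Section 5.

\section{Preliminaries}

Graphs are finite and simple. We write $G[W]$ for the subgraph induced on $W\subseteq V(G)$, $G\setminus x$ for the result of deleting a vertex $x$, and $N(x)$ for the set of neighbors of $x$. A \emph{hole} is an induced cycle of length at least four, and $G$ is \emph{chordal} if it has no holes. Let $\CC_g$ be the class of graphs with no hole of length at most $g$. It is closed under taking induced subgraphs.

\subsection{Commutative algebra}

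Fix a field $\kk$. For a graph $G$ on $\{1,\dots,n\}$, let $S=\kk[x_1,\dots,x_n]$ and
\[
\kk[G]=S/\langle x_ux_v \mid u\neq v,\ uv\notin E(G)\rangle .
\]
This is the Stanley-Reisner ring of the \emph{clique complex} $\Delta(G)$, whose faces are the cliques of $G$. Its graded Betti numbers are $\beta_{i,j}=\dim_\kk\operatorname{Tor}^S_i(\kk[G],\kk)_j$, and $\beta_{i,j}$ sits in row $j-i$ of the Betti diagram. Row $1$ is the \emph{linear strand}. We say that $\kk[G]$ is \emph{$2$-linear for $p$ steps} if $\beta_{i,j}=0$ whenever $1\leq i\leq p$ and $j\neq i+1$. This condition is also known as property $N_p$ or $N_{2,p}$. All homology below has coefficients in $\kk$.

\begin{theorem}[Hochster, see {\cite[Corollary 5.12]{MS}}]\label{thm:hochster}
For every graph $G$,
\[
\beta_{i,j}(\kk[G])=\sum_{W\in\binom{V(G)}{j}}\dim\widetilde H_{j-i-1}(\Delta(G[W])).
\]
The summand for $W$ is the $i$th Betti number in the multidegree $W$.
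\end{theorem}

\begin{theorem}[Eisenbud-Green-Hulek-Popescu, {\cite[Theorem 2.1]{EGHP}}]\label{thm:eghp}
The ring $\kk[G]$ is $2$-linear for $p$ steps if and only if $G\in\CC_{p+2}$.
\end{theorem}

\subsection{Clique complexes}

The \emph{total Betti number} of a graph $G$ is
\[
b(G)=\sum_{d\geq -1}\dim\widetilde H_d(\Delta(G)).
\]
It is $0$ if $\Delta(G)$ is contractible and $1$ if $G$ has no vertices. By Theorem \ref{thm:hochster},
\begin{equation}\label{eq:sum}
\sum_i\beta_{i,j}(\kk[G])=\sum_{W\in\binom{V(G)}{j}}b(G[W]).
\end{equation}
A vertex $x$ is \emph{dominated} by a neighbor $a$ if $a$ is adjacent to every other neighbor of $x$. The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph and $x\in V(G)$.
\begin{enumerate}
\item $b(G)\leq b(G\setminus x)+b(G[N(x)])$.
\item If $x$ is dominated, then $\Delta(G)$ and $\Delta(G\setminus x)$ are homotopy equivalent.
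\item If $G$ has components $G_0,\dots,G_s$, then $b(G)=s+\sum_{q=0}^s b(G_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\Delta(G)$ is obtained from $\Delta(G\setminus x)$ by attaching a cone over $\Delta(G[N(x)])$, so (1) follows from the Mayer-Vietoris sequence. If $x$ is dominated, then $\Delta(G[N(x)])$ is itself a cone, which gives (2). Part (3) is immediate.
\end{proof}

\begin{example}\label{ex:chordal}
If $G$ is chordal and nonempty, then each component of $\Delta(G)$ is contractible, and $b(G)$ is one less than the number of components. So \eqref{eq:sum} is at most $(j-1)\binom nj$, with equality for $n$ isolated vertices.
\end{example}

\begin{example}\label{ex:girth}
If $G$ is connected with $n$ vertices, $e$ edges, and girth greater than $g\geq4$, then $G\in\CC_g$ and $b(G)=e-n+1$. Any upper bound for $b$ on $\CC_g$ is therefore also an upper bound for the number of edges in graphs of large girth.
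\end{example}

\section{Homology and breadth-first search}

Throughout this section, $\ell\geq 5$ is an integer,
\[
\theta=\frac{\ell-3}{\ell-4},
\]
and $G\in\CC_{2\ell}$ is a graph with a chosen root $v$. The \emph{layer} $L_i$ is the set of vertices at distance $i$ from $v$. For $x\in L_i$ with $i\geq1$, let $P(x)=N(x)\cap L_{i-1}$ be the nonempty set of \emph{parents} of $x$.

The next lemma is a local form of well-known properties of bridged graphs and systolic complexes \cite{AF,Ch,JS}. The use of a breadth-first order to find dominated vertices is due to Chepoi \cite{Ch}.

\begin{lemma}\label{lem:parents}
\leavevmode
\begin{enumerate}
\item If $x\in L_i$ and $1\leq i\leq \ell$, then $P(x)$ is a clique.
\item If $x,y\in L_i$ are adjacent and $1\leq i\leq \ell-1$, then $P(x)\subseteq P(y)$ or $P(y)\subseteq P(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $i=1$, so let $i\geq2$. For distinct $a,a'\in L_{i-1}$, let $Q$ be a shortest path from $a$ to $a'$ whose interior vertices lie in $L_0\cup\dots\cup L_{i-2}$. Then $Q$ is an induced path of length at most $2i-2$, and none of its interior vertices has a neighbor in $L_i$.

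If $a,a'\in P(x)$ were nonadjacent, then $Q$ and $x$ would form a hole of length at most $2i\leq 2\ell$. This proves (1). If $a\in P(x)\setminus P(y)$ and $a'\in P(y)\setminus P(x)$, then $Q$, $x$, and $y$ would form a hole of length at most $2i+1<2\ell$. This proves (2).
\end{proof}

Order each layer $L_i$ with $i\geq1$ so that the number of parents is weakly decreasing. By Lemma \ref{lem:parents}, for $1\leq i\leq \ell-1$,
\begin{equation}\label{eq:order}
P(x)\subseteq P(y)\quad\text{whenever $x,y\in L_i$ are adjacent and $y$ precedes $x$.}
\end{equation}
We call $y\in L_{i+1}$ a \emph{child} of $x\in L_i$ only if $x$ is the \emph{first} element of $P(y)$. A vertex may have many parents, but it is a child of exactly one of them. Hence the sets of children of the vertices of $L_i$ partition $L_{i+1}$.

\begin{lemma}\label{lem:children}
\leavevmode
\begin{enumerate}
\item The clique complex of $G[L_0\cup L_1\cup L_2]$ is contractible.
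\item Let $x\in L_i$ with $1\leq i\leq \ell-1$, and let $a\in P(x)$. In the graph $G[N(x)]$, every vertex that is not a child of $x$ has distance at most two from $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), delete the vertices of $L_2$ from last to first. When $x$ is deleted, its remaining neighbors are its parents and some earlier vertices of $L_2$. By Lemma \ref{lem:parents}(1) and \eqref{eq:order}, it is dominated by any of its parents. So the homotopy type never changes, and what is left at the end is a cone with apex $v$.

For (2), let $y\in N(x)$ not be a child of $x$. If $y\in L_{i-1}$, then $y$ and $a$ both lie in the clique $P(x)$. If $y\in L_i$, then $P(x)$ and $P(y)$ are nested and nonempty, so $y$ has a neighbor in the clique $P(x)$. If $y\in L_{i+1}$, let $x'\neq x$ be its first parent. As $i+1\leq \ell$, the set $P(y)$ is a clique, so $x'\in N(x)$. Since $x'$ precedes $x$, it is adjacent to $a$ by \eqref{eq:order}. Thus $a,x',y$ is a path in $G[N(x)]$.
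\end{proof}

The two parts of Lemma \ref{lem:children} involve the same radius, and this is what makes an induction possible. The right measure of size is the number of vertices outside a ball of radius two. For a link, this number is at most the number of children, no matter how large the cliques of $G$ are.

\begin{proposition}\label{prop:rooted}
If all but $m$ vertices of $G\in\CC_{2\ell}$ have distance at most two from $v$, then $b(G)\leq m^\theta$.
\end{proposition}

\begin{proof}
We induct on $|V(G)|$, and we may assume that exactly $m$ vertices lie outside $L_0\cup L_1\cup L_2$. If $m=0$, then $b(G)=0$ by Lemma \ref{lem:children}(1).

Suppose that $G$ is disconnected. Let $G_0$ be the component of $v$, let $m_0$ be the number of its vertices at distance greater than two from $v$, and let the other components have $n_1,\dots,n_s$ vertices. Root each of the other components arbitrarily. By induction and Lemma \ref{lem:basic}(3),
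\[
b(G)\leq m_0^\theta+\sum_{q=1}^s\big((n_q-1)^\theta+1\big)\leq (m_0+n_1+\dots+n_s)^\theta=m^\theta,
\]
because $\theta\geq1$.

Now suppose that $G$ is connected and $m\geq1$, so that $L_3\neq\emptyset$. Choose a vertex $x\in L_3\cup\dots\cup L_{\ell-1}$ with the fewest children, say $D$ of them. Then $|L_{i+1}|\geq D|L_i|$ for $3\leq i\leq \ell-1$, and therefore
\[
m\geq |L_3|+|L_\ell|\geq 1+D^{\ell-3}.
\]
By Lemma \ref{lem:children}(2) and the induction hypothesis for $G[N(x)]$, rooted at a parent of $x$,
\[
b(G[N(x)])\leq D^\theta\leq (m-1)^{\theta/(\ell-3)}=(m-1)^{\theta-1}.
\]
Deleting $x$ does not change $L_0$, $L_1$, or $L_2$, so the induction hypothesis also gives $b(G\setminus x)\leq(m-1)^\theta$. By Lemma \ref{lem:basic}(1),
\[
b(G)\leq (m-1)^\theta+(m-1)^{\theta-1}=m(m-1)^{\theta-1}\leq m^\theta. \qedhere
\]
\end{proof}

\section{Betti diagrams from graphs without short holes}

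In this section, we bound the entries of the Betti diagram, first in terms of the internal degree and then in terms of the independence number. We then construct graphs with large Betti numbers in any prescribed nonlinear row. As before, $\theta=(\ell-3)/(\ell-4)$.

\subsection{A Moore bound for homology}

Proposition \ref{prop:rooted} already gives a nearly linear bound. One more search, which now uses all of the layers up to $L_\ell$, improves the exponent.

\begin{theorem}\label{thm:moore}
Let $\ell\geq5$. If $G\in\CC_{2\ell}$ has $n\geq1$ vertices, then
\[
b(G)\leq (n-1)\big\lfloor n^{1/\ell}\big\rfloor^{\theta}.
\]
\end{theorem}

\begin{proof}
The case $n=1$ is clear. Let $n\geq2$ and $D=\lfloor n^{1/\ell}\rfloor\geq1$. By induction and Lemma \ref{lem:basic}(1), it suffices to find a vertex $x$ with $b(G[N(x)])\leq D^\theta$.

Choose any root $v$. If $v$ has at most $D$ neighbors, take $x=v$. Indeed, $b(G[N(v)])=1$ if $v$ is isolated, and otherwise Proposition \ref{prop:rooted} applies to $G[N(v)]$ with any root.

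So assume that $|L_1|\geq D+1$. If every vertex of $L_1\cup\dots\cup L_{\ell-1}$ had at least $D+1$ children, then $|L_\ell|\geq(D+1)^\ell>n$. Hence one of these vertices, $x$, has at most $D$ children. Lemma \ref{lem:children}(2) and Proposition \ref{prop:rooted} give $b(G[N(x)])\leq D^\theta$.
\end{proof}

\begin{theorem}[Main Theorem, Part 1]\label{thm:main1}
Let $G$ be a graph on $n$ vertices such that $\kk[G]$ is $2$-linear for $p\geq 8$ steps, and let $\ell=\lfloor p/2\rfloor+1$. Then for every $j\geq 1$,
\[
\sum_i\beta_{i,j}(\kk[G])\;\leq\;(j-1)\binom{n}{j}\big\lfloor j^{1/\ell}\big\rfloor^{1+\frac{1}{\ell-4}}.
\]
\end{theorem}

\begin{proof}
We have $\ell\geq5$ and $2\ell\leq p+2$. By Theorem \ref{thm:eghp}, every induced subgraph of $G$ lies in $\CC_{2\ell}$. Apply Theorem \ref{thm:moore} to each term of \eqref{eq:sum}.
\end{proof}

\subsection{Bounds from the independence number}

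Let $\alpha(G)$ be the largest number of pairwise nonadjacent vertices in $G$. For a nonempty chordal graph, Example \ref{ex:chordal} gives $b(G)\leq\alpha(G)-1$, however many vertices $G$ has. This bound also nearly survives.

For a partition $\mathcal{A}$ of $V(G)$, let $G/\mathcal{A}$ be the graph whose vertices are the parts, with two parts adjacent when an edge of $G$ joins them. If the only part with more than one vertex is an edge $uw$, we write $G/uw$.

\begin{lemma}\label{lem:edge}
If $G\in\CC_4$ and $uw\in E(G)$, then $\Delta(G/uw)$ is homotopy equivalent to $\Delta(G)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the clique complex of $G\setminus\{u,w\}$ and let $U=(N(u)\cup N(w))\setminus\{u,w\}$. Every clique in $U$ lies in $N(u)$ or in $N(w)$. Otherwise it would contain adjacent vertices $y\in N(u)\setminus N(w)$ and $z\in N(w)\setminus N(u)$, and $y,u,w,z$ would be a hole. So the union of the closed stars of $u$ and $w$ meets $\Gamma$ in $\Delta(G[U])$. This union is contractible, as the two stars are cones that intersect in the closed star of $uw$.

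Thus $\Delta(G)$ arises from $\Gamma$ by attaching a contractible complex along $\Delta(G[U])$. Since $\Delta(G/uw)$ arises by attaching a cone along the same subcomplex, the two are homotopy equivalent.
\end{proof}

\begin{lemma}\label{lem:quotient}
If $G\in\CC_{3g}$ and every part of $\mathcal{A}$ induces a connected graph of diameter at most two, then $G/\mathcal{A}\in\CC_g$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_r$ be a hole in $G/\mathcal{A}$. Consider the cycles of $G$ that consist of a nonempty path in $A_1$, followed by one in $A_2$, and so on up to $A_r$. There is such a cycle with at most $3r$ vertices. Take a shortest one. No chord joins two nonconsecutive parts, and a chord inside one part or between two consecutive parts would produce a shorter cycle of the same kind. So the cycle is a hole of $G$, which forces $3r>3g$.
\end{proof}

\begin{theorem}\label{thm:alpha}
Let $\ell\geq5$. If $G\in\CC_{6\ell}$ is nonempty and $\alpha=\alpha(G)$, then
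\[
b(G)\leq(\alpha-1)\big\lfloor\alpha^{1/\ell}\big\rfloor^\theta .
\]
The same bound holds for the sum of the Betti numbers of $\kk[G]$ in any nonzero squarefree multidegree.
\end{theorem}

\begin{proof}
Take an independent set of size $\alpha$ and assign every other vertex to one of its neighbors in that set. This gives a partition $\mathcal{A}$ into $\alpha$ parts, each having a center adjacent to the rest of the part.

We can reach $\mathcal{A}$ from the partition into singletons by merging one vertex at a time into the part of its center. Every intermediate quotient lies in $\CC_{2\ell}\subseteq\CC_4$ by Lemma \ref{lem:quotient}, and every step contracts one edge of the current quotient. So $b(G)=b(G/\mathcal{A})$ by Lemma \ref{lem:edge}, and Theorem \ref{thm:moore} applies to $G/\mathcal{A}$. The last statement follows from Theorem \ref{thm:hochster}, since $\alpha(G[W])\leq\alpha$ for all $W$.
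\end{proof}

\subsection{Large Betti numbers in every row}

To show that the exponent in Theorem \ref{thm:main1} cannot be $1+o(1/p)$ in any nonlinear row, we need one example with homology in each dimension.

\begin{theorem}[Januszkiewicz-\'Swi\k{a}tkowski, {\cite[Section 19]{JS}}]\label{thm:JS}
For all $g\geq 4$ and $d\geq1$, there is a graph $Z\in\CC_g$ whose clique complex is a closed orientable pseudomanifold of dimension $d$. In particular, $\widetilde H_d(\Delta(Z))\neq0$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
For all $p\geq2$ and $r\geq2$, there are $c>0$ and $j_0$ with the following property. Whenever $n\geq j\geq j_0$, there is a graph $G$ on $n$ vertices such that $\kk[G]$ is $2$-linear for $p$ steps and
\[
\beta_{j-r,j}(\kk[G])\geq c\,j^{1+\frac1{p+1}}\binom nj .
\]
\end{proposition}

\begin{proof}
Let $g=p+2$ and $d=r-1$. Take $Z$ from Theorem \ref{thm:JS} and let $s=|V(Z)|$.

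We first use the deletion method of Erd\H{o}s. Pick each $s$-subset of a $j$-set independently with probability $\gamma j^{1-s+1/(g-1)}$, where $0<\gamma<1$, and call the chosen sets \emph{blocks}. A \emph{block cycle} of length $q\geq2$ is a cyclic sequence of $q$ distinct blocks together with $q$ distinct points, one in each intersection of consecutive blocks. The expected number of blocks is $(1+o(1))\gamma j^{g/(g-1)}/s!$. For $2\leq q\leq g$, the expected number of block cycles of length $q$ is at most $\gamma^qj^{q/(g-1)}\leq\gamma^2j^{g/(g-1)}$. Fix a small $\gamma$ and remove a block from each such cycle. For large $j$, some outcome leaves at least $c_1j^{1+1/(p+1)}$ blocks and no block cycle of length at most $g$, where $c_1>0$ does not depend on $j$.

Let $H$ be the graph obtained by placing a copy of $Z$ on every block. Two blocks share at most one point, and every cycle of $H$ of length at most $g$ lies in one block. Hence $H\in\CC_g$, and every clique with at least two vertices lies in exactly one block. So $\Delta(H)$ has dimension $d$, and the fundamental cycles of the blocks have no $d$-face in common. It follows that $\dim\widetilde H_d(\Delta(H[U]))$ is at least the number of blocks contained in $U$, for every $U\subseteq V(H)$.

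Form $G$ by replacing each vertex of $H$ with a clique of size $\lfloor n/j\rfloor$ or $\lceil n/j\rceil$, so that there are $n$ vertices in all, and joining two of these cliques completely when the corresponding vertices are adjacent. Two vertices of the same clique dominate each other, so they never lie on a common hole, and $G\in\CC_g$. By Lemma \ref{lem:basic}(2), $\Delta(G[W])$ is homotopy equivalent to $\Delta(H[U])$, where $U$ indexes the cliques that meet $W$.

Now draw a $j$-set $W$ uniformly at random, one vertex at a time, and fix a block. A clique that has not yet been met is met by the next draw with probability at least $1/(2j)$. Reserving $\lfloor j/s\rfloor\geq j/(2s)$ consecutive draws for each of the $s$ cliques of the block, we see that the block lies in $U$ with probability at least $c_2=(1-e^{-1/(4s)})^s$. So the average of $\dim\widetilde H_d(\Delta(G[W]))$ is at least $c_1c_2j^{1+1/(p+1)}$, and Theorems \ref{thm:hochster} and \ref{thm:eghp} finish the proof.
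\end{proof}

\begin{remark}
A factor of about two remains between the terms $1/(p+1)$ and $1/\ell$ in the two exponents. A conjecture of Erd\H{o}s predicts graphs on $n$ vertices with girth greater than $2\ell$ and on the order of $n^{1+1/\ell}$ edges. By Example \ref{ex:girth}, it implies that the exponent in Theorem \ref{thm:moore} is within $1/(\ell(\ell-4))$ of the truth. For $\ell=5$ such graphs are known \cite{Be}, so the optimal exponent for $\CC_{10}$ lies between $6/5$ and $7/5$.
\end{remark}

\section{The distance to a threshold graph}

So far we have compared the size of a Betti diagram with the size of a linear one. We now compare the graphs themselves. In this section,
\[
p\geq7,\qquad t=\Big\lfloor\frac{p+1}{4}\Big\rfloor,\qquad \tau=\binom{t+1}{2}\geq 3 .
\]
The proof rests on a dichotomy. A set of vertices of large diameter can be split by deleting few edges, while one of small diameter contains a vertex that extends any clique attached to it. The first half follows the expansion argument of Fox, Keevash, and Sudakov \cite{FKS}.

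\begin{lemma}\label{lem:cut}
Suppose that a graph $H$ has two vertices that are not joined by a path of length at most $p-1$. Then $V(H)$ can be partitioned into two nonempty sets such that the number of edges between them is at most $1/(\tau-1)$ times the number of nonedges between them.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. It suffices to find a partition into nonempty sets $A$ and $B$ with at most $|A||B|/\tau$ edges between them. Suppose there is none.

Let $N=|V(H)|$. For $i<p$, let $X_i$ be the set of vertices at distance $i$ from one of the two given vertices, and let $X_p$ consist of all the remaining vertices. These sets are nonempty, and every edge lies in one of them or joins two consecutive ones. Since $4t\leq p+1$, the first $2t$ of these sets are disjoint from the last $2t$. After reversing their order if necessary, the numbers $x_i=|X_i|$ and $s_i=x_0+\dots+x_i$ satisfy $s_{2t-1}\leq N/2$.

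Put $a=N/(2\tau)$. Cutting between $X_i$ and $X_{i+1}$ shows that
\[
x_ix_{i+1}>\frac{s_i(N-s_i)}{\tau}\geq a s_i\qquad\text{for }0\leq i\leq 2t-2 .
\]
We claim that $s_{2u-1}>a\binom{u+1}{2}$ for $1\leq u\leq t$. The inequality for $i=0$ gives $x_1>a$, which settles $u=1$. If the claim holds for some $u<t$, then
\[
s_{2u+1}-s_{2u-1}\geq2\sqrt{x_{2u}x_{2u+1}}>2\sqrt{as_{2u-1}}>a\sqrt{2u(u+1)}\geq a(u+1),
\]
so it holds for $u+1$. For $u=t$ we get $s_{2t-1}>a\tau=N/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $G\in\CC_{p+2}$, let $K$ be a clique, and let $C\subseteq V(G)\setminus K$ be nonempty. If $G[C]$ is connected of diameter at most $p-1$ and every vertex of $K$ has a neighbor in $C$, then some vertex of $C$ is adjacent to all of $K$.
\end{lemma}

\begin{proof}
Choose $v\in C$ with the most neighbors in $K$, and suppose that $a\in K$ is not one of them. Let $v=v_0,\dots,v_r$ be a shortest path in $G[C]$ from $v$ to a neighbor of $a$, so that $1\leq r\leq p-1$. By the choice of $v$, some $a'\in K$ is adjacent to $v$ but not to $v_r$. If $v_s$ is the last neighbor of $a'$ on the path, then $a',v_s,\dots,v_r,a$ is a hole of length at most $p+2$, which is impossible.
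\end{proof}

\begin{theorem}[Main Theorem, Part 2]\label{thm:main2}
Let $G$ be a graph such that $\kk[G]$ is $2$-linear for $p\geq 7$ steps. Let $t=\lfloor (p+1)/4\rfloor$ and $\tau=\binom{t+1}{2}$. Then $G$ can be made chordal by deleting at most $\beta_{1,2}(\kk[G])/(\tau-1)$ edges.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:eghp}, $G\in\CC_{p+2}$. Let $\bar e(C)$ be the number of nonedges inside a set $C$. We prove the following by induction on $|C|$: if $K$ is a clique disjoint from $C$, then $G[K\cup C]$ can be made chordal by deleting at most $\bar e(C)/(\tau-1)$ edges, each with both ends in $C$. The theorem is the case $K=\emptyset$ and $C=V(G)$. We use the fact that gluing two chordal graphs along a common clique gives a chordal graph.

If $C=\emptyset$, there is nothing to delete. If $G[C]$ satisfies the hypothesis of Lemma \ref{lem:cut}, let $C=A\cup B$ be the partition it provides. Delete the edges between $A$ and $B$, and apply the induction hypothesis to $(K,A)$ and to $(K,B)$. What remains is a union of two chordal graphs glued along $K$. Every nonedge in $C$ lies in $A$, lies in $B$, or goes between them, so at most $\bar e(C)/(\tau-1)$ edges have been deleted.

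Otherwise, let $K'$ be the set of vertices in $K$ with a neighbor in $C$. By Lemma \ref{lem:extend}, there is a vertex $v\in C$ such that $K'\cup\{v\}$ is a clique. The induction hypothesis for $(K'\cup\{v\},C\setminus\{v\})$ makes $G[K'\cup C]$ chordal with the allowed number of deletions. Gluing $K$ to it along $K'$ completes the proof.
\end{proof}

Engstr\"om and Stamps proved that every chordal graph has the same Betti diagram as a threshold graph on the same number of vertices \cite[Theorem 4.4]{EnS}. This turns Theorem \ref{thm:main2} into an approximate form of their classification.

\begin{corollary}\label{cor:threshold}
If $G$ has $n$ vertices and $\kk[G]$ is $2$-linear for $p\geq7$ steps, then there is a threshold graph $T$ on $n$ vertices such that, for all $j\geq2$,
\[
0\leq\beta_{j-1,j}(\kk[T])-\beta_{j-1,j}(\kk[G])\leq\frac{\beta_{1,2}(\kk[G])}{\tau-1}\binom{n-2}{j-2}.
\]
\end{corollary}

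\begin{proof}
Let $H$ be the chordal graph from Theorem \ref{thm:main2}, and let $T$ be a threshold graph with the same Betti diagram. By Theorem \ref{thm:hochster}, the difference in question is the sum, over all $j$-sets $W$, of the number of components of $H[W]$ minus the number of components of $G[W]$. Each deleted edge lies in $\binom{n-2}{j-2}$ of these sets, and its deletion creates at most one new component in each.
\end{proof}

The codimension of $\kk[G]$ is $n-\omega$, where $\omega$ is the largest size of a clique in $G$. The next corollary says that $p$ linear steps force almost as many generators as a linear resolution does.

\begin{corollary}\label{cor:codim}
If $\kk[G]$ has codimension $c$ and is $2$-linear for $p\geq7$ steps, then
\[
\beta_{1,2}(\kk[G])\geq\Big(1-\frac1\tau\Big)\binom{c+1}{2}.
\]
\end{corollary}

\begin{proof}
The vertices of the chordal graph $H$ from Theorem \ref{thm:main2} can be ordered so that the later neighbors of each vertex form a clique. The cliques of $H$ have at most $n-c$ vertices, so the $i$th vertex has at least $c+1-i$ later nonneighbors. Thus $H$ has at least $\binom{c+1}{2}$ nonedges. On the other hand, it has at most $\frac{\tau}{\tau-1}\beta_{1,2}(\kk[G])$ of them.
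\end{proof}

\begin{remark}
Let $g=p+2$, let $\kappa=\omega/n$, and let $\varepsilon$ be the edge density of $G\in\CC_g$. Corollary \ref{cor:codim} gives
\[
\kappa\geq1-\sqrt{\frac{\tau}{\tau-1}}\,\sqrt{1-\varepsilon}.
\]
Fl{\o}ystad and Holmsen \cite{FH} proved this with $g/(g-2)$ in place of $\tau/(\tau-1)$, assuming that no induced subcomplex of $\Delta(G)$ has homology above dimension one. Our constant is the smaller of the two for all $g>20$.
\end{remark}

We finish by showing that the order $1/p^2$ is optimal in both Theorem \ref{thm:main2} and Corollary \ref{cor:codim}.

\begin{example}\label{ex:cycle}
Let $g=p+2$ and $n=gm+1$, and let $G$ be the graph on $\mathbb{Z}/n$ in which two vertices are adjacent if their cyclic distance is at most $m$. Any set of at most $g$ vertices leaves a gap of length greater than $m$ on the circle. It therefore induces an interval graph, which is chordal, and so $G\in\CC_g$. The largest cliques have $m+1$ vertices, so $c=(g-1)m$. We find
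\[
\beta_{1,2}(\kk[G])=\frac{(gm+1)(g-2)m}{2}=\binom{c+1}{2}-\binom{m+1}{2}.
\]
By the count in the proof of Corollary \ref{cor:codim}, at least $\binom{m+1}{2}$ edges must be deleted to make $G$ chordal. As $m$ grows, the ratio of this number to $\beta_{1,2}(\kk[G])$ tends to $1/(p(p+2))$, and the ratio of $\beta_{1,2}(\kk[G])$ to $\binom{c+1}{2}$ tends to $1-1/(p+1)^2$.
\end{example}

\end{document}
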